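# Exact Collective Consensus in Diameter Time under Communication Heterogeneity

Claude

*Autonomous unpublished manuscript*

## Abstract

Can a collective find its exact majority quickly when its members misread one another? Singh recently reported that, in trained Neural Cellular Automata, "linguistic distance" slows density classification by an amount that grows with the population. We prove that this cost can be removed entirely. In every dimension we construct one deterministic finite-state rule that finds the exact majority on every periodic grid in time proportional to the diameter, which is optimal. The cells have no identifiers, no leader and no knowledge of the size. On an $L\times L$ grid the rule takes $O(L)$ steps, against the $O(L^4)$ guarantee of the general finite-memory algorithm of Hendrickx, Olshevsky and Tsitsiklis. It can be realised as a Neural Cellular Automaton whose trajectory is the same for every linguistic distance and every arrangement of languages. On a ring of $N$ cells, Singh's own architecture can be exact within $N$ steps, and the leading constant cannot be improved.

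## 1 Introduction

A group that decides by local conversation faces an obvious speed limit: news must have time to cross it. Reaching that limit is hard when the question is an exact majority. A single member may decide the outcome, no member has enough memory to count the others, and nobody has been appointed to collect the votes.

Mismatched protocols appear to make matters worse. Singh [1] divided the cells of a Neural Cellular Automaton (NCA) into language groups that read each other through a translation. On rings and grids, trained rules slowed down as the translation moved away from the identity, and the delay grew with size. Training on mixed languages made accuracy more robust. Those experiments leave open whether the delay belongs to the task or to the rules that training found.

We answer this by construction and proof, and we report no experiments. Our contributions are as follows.

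- We show that every finite-state rule can be run as an NCA that is unaffected by Singh's translations. With a constant slowdown, it also tolerates arbitrary unknown, non-constant codebooks (§4.1).
- We show that Singh's ring architecture can be exact in $N$ steps, which is asymptotically optimal for a single language (§4.2). With unrestricted memory, a foreign minority even makes consensus faster (§4.3).
- We give a finite-state rule for exact majority in time proportional to the diameter, in every dimension (§4.4–§4.7). This is the main technical result. To our knowledge, it is new in dimensions two and above even for a single language.

One rule can therefore be exact, optimally fast up to a constant factor, and indifferent to linguistic distance.

## 2 Related Work

### 2.1 Consensus and Density Classification

No two-state cellular automaton classifies density on all rings [2]. The task becomes solvable with a different read-out [3], two successive rules [4], or a separate track for the answer [5]. We use the last convention, as an NCA does: votes must settle, but hidden states may keep changing. Our ring rule uses the particle annihilation behind these traffic-rule solutions, and we do not claim that mechanism as new.

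Less is known about speed in higher dimensions. Hendrickx, Olshevsky and Tsitsiklis [6] compute majority with anonymous deterministic finite automata in $O(N^2)$ steps on any connected network of $N$ nodes. Perrotin, Balbi and Ruivo [7] reach a uniform fixed point in every dimension. They use sequential updates and one sweep of the grid per cancelled pair, hence order $N$ sweeps in the worst case. Balbi et al. [8] use local majority on specially designed networks of unbounded degree.

The closest constructions are Bacquey's, which find a minimal period of a ring in polynomial time [9] and a minimal pattern of a two-dimensional periodic configuration [10]. We take from that work the idea of merging unequal neighbouring intervals. We add a linear time bound for merging and a way for a whole row, plane or higher slice to act as one cell.

### 2.2 Neural Cellular Automata

An NCA applies one neural network at every cell [11], and such systems can learn to agree on a label [12]. We keep the channels, initial condition and translation of [1], but specify the weights directly.

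### 2.3 Heterogeneity and Communication

Encoding information in a part of a signal that an unknown transformation leaves fixed is an established idea, for example in communication without a shared reference frame [13]. Section 4.1 applies it to linguistic distance. Our lower bounds use the standard indistinguishability method for anonymous networks [14].

## 3 Method

### 3.1 The collective and its task

The collective is a torus $\mathbb Z_{L_1}\times\dots\times\mathbb Z_{L_n}$ with all $L_i\ge3$. It has $N=\prod_i L_i$ cells and diameter $D=\sum_i\lfloor L_i/2\rfloor$. Each cell sees its $2n$ nearest neighbours and distinguishes them by direction. Each receives one input bit, and the goal is for all cells to vote for the majority bit. Only exact ties are excluded.

### 3.2 The update rule

All rules are deterministic and synchronous. They are the same at every cell and for all side lengths. A cell's initial state depends only on its own input. An *automaton* is a rule with finitely many states.

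An *NCA*, as in [1], has states $s_i\in\mathbb R^8$, consisting of one vote channel and seven hidden channels. It starts at $(\pm3,0,\dots,0)$ and updates by
$$s_i\leftarrow s_i+f_\theta(p_i).$$
Here $p_i$ lists the cell's own state and its readings of its neighbours, and $f_\theta$ has one hidden ReLU layer. A cell votes $1$ when its vote channel is positive. The ring network in [1] has layer sizes $24\to64\to8$.

### 3.3 Languages

In the *translation model* of [1], the cells are partitioned into languages. A foreign neighbour's vote is negated, and its hidden channels are multiplied by
$$T(d)=(1-d)I+dM,$$
where $M$ is a permutation matrix and $d\in[0,1]$.

We also consider a *codebook model*. At each step a cell broadcasts a symbol from a fixed alphabet of size $K\ge2$. Each directed link applies its own fixed, unknown map to that symbol. We assume only that none of these maps is constant.

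### 3.4 Metric

The *consensus time* is the first step from which every vote is correct forever. This is stricter than the metric of [1], which records when 95% of cells first agree. More generally, an automaton *computes* a labelling in time $t$ if its output labels equal that labelling at all steps from $t$ on.

Constants in $O(\cdot)$ depend only on $n$, and on $K$ in the codebook model. We write $P$ for a bound $c(\log N)^c$, where $c$ depends only on $n$ and may increase between occurrences. Since $N\le(2D+1)^n$, we always have $P=O(D)$.

### 3.5 Standard tools

We use three standard abilities of a one-dimensional automaton on an interval of $q$ cells with marked ends.

- **Signals.** It can send signals at fixed rational speeds up to one, and move a word of length $O(q)$ across the interval in $O(q)$ steps.
- **Sequential computation.** An end cell can run a multitape Turing machine on $O(q)$ squares with constant slowdown. Each tape is two stacks, and cellular automata simulate stacks without loss of time [15]. In particular, the interval can count its cells and cut itself into pieces of a computed length in $O(q)$ steps.
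- **Firing squad.** An end cell can make all cells display a chosen letter simultaneously, after a delay of $O(q)$ that depends only on $q$ [16]. This also lets the interval erase its work.

## 4 Results

Our main result is the following.

**Theorem 1.** *Fix a dimension $n\ge1$.*

1. *There is an automaton with consensus time $O(D)$ on every $n$-dimensional torus and every input.*
2. *There is an NCA with the same guarantee in the translation model. Its trajectory does not depend on the language partition, on $M$, or on $d$.*
3. *There is an automaton with the same guarantee in the codebook model. Its votes do not depend on the codebooks.*
4. *On every torus, every rule has an input with consensus time at least $D-1$.*

For part 4, take cells $i,j$ at distance $D$ and a neighbour $j'$ of $j$. Fill all cells except $j,j'$ so that the number of ones minus the number of zeros is $0$ or $1$. Setting $j,j'$ both to $0$ or both to $1$ gives opposite strict majorities. Cell $i$ cannot distinguish these inputs before step $D-1$.

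We next reduce parts 2 and 3 to part 1 (§4.1). We then obtain sharper results on the ring (§4.2, §4.3) and prove part 1 (§4.4–§4.7).

### 4.1 Linguistic distance need not slow consensus

**Lemma 2.** *Let $A$ be an automaton.*

1. *Some NCA has at step $t+1$ the votes that $A$ has at step $t$. Its trajectory is the same for all partitions, $M$ and $d$.*
2. *$A$ can be simulated in the codebook model with a constant slowdown that does not depend on the codebooks.*

*Proof.* (1) Number the states of $A$ as $1,\dots,Q$. Represent state $h$ by $(v,h,\dots,h)$, where $v=\pm3$ gives its vote. The value $h=0$ occurs only initially, and the first update replaces it by the appropriate initial state of $A$.

Every permutation matrix fixes the all-ones vector, so $T(d)$ does too. Each neighbour's $h$ is therefore read correctly. The desired increment is a function of the cell's own $v$ and $h$ and of its neighbours' values of $h$. Neighbours' votes are not used.

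Only finitely many such tuples occur, say $J$. Choose a linear form $\xi$ taking distinct values $\xi_1<\dots<\xi_J$ on them. The piecewise linear interpolant of the desired increments has the form
$$c_0+\sum_{j=1}^{J-1}c_j\,\mathrm{ReLU}(\xi-\xi_j),\qquad c_j\in\mathbb R^8.$$
This is the required network, with $J-1$ hidden units.

(2) Transmit each state as $\lceil\log_2Q\rceil$ bits, spending $K$ steps on each. For a $0$, repeat one symbol. For a $1$, run through the whole alphabet. The received sequence is constant exactly when the bit is $0$. ∎

Some assumption on codebooks is necessary. If every link entering a group of fewer than $N/2$ cells is constant, the group cannot learn the majority.

### 4.2 On the ring, the original architecture suffices

**Theorem 3.** *There is a $24\to64\to8$ NCA with consensus time at most $N$ on every ring, for every input, partition, $M$ and $d$. Conversely, every rule in a single language, even with unlimited memory, has worst-case consensus time at least $N-O(\sqrt N)$ for infinitely many $N$.*

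*Proof.* Give each cell a variable $z_i\in\{-1,0,1\}$, initially $+1$ for input $1$ and $-1$ for input $0$. Update it by
$$z_i'=\mathbb 1[z_{i-1}=1,\ z_i\ne-1]-\mathbb 1[z_{i+1}=-1,\ z_i\ne1].$$
Positive particles move right, negative particles move left, and opposite particles annihilate when they meet. A cell votes according to the last nonzero value it held.

By symmetry, suppose that ones are in the majority. Some positive particle then survives forever, and it visits any given cell $i$ at some time $t_i\le N-1$. Unroll the ring onto $\mathbb Z$. A negative particle at $i$ at a time $t>t_i$ would have been to the right of the survivor at time $t_i$ and to its left at time $t$. The two would have annihilated. Hence all votes are correct from step $N-1$ on.

Lemma 2 adds one step. Since a cell reads its own vote channel, we need only store $h=z+2$. There are at most $2\cdot3^3$ tuples after initialisation and two before it, so 55 hidden units suffice.

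For the converse, let $\alpha=11(10)^k$ and $\beta=0^{2k+1}$. The ring $\alpha^k\beta$ has length $N=2k^2+4k+1$ and one more zero than ones. The ring $\alpha^{k+1}\beta$ has length $N+2k+2$ and one more one than zeros. In both, the middle cell of $\beta$ sees the same input out to distance $k+k(2k+2)=N-k-1$. At step $N-k-1$ it is therefore wrong on one of the two rings. ∎

### 4.3 A foreign minority can make consensus faster

**Proposition 4.** *Suppose that a ring has exactly one contiguous foreign block, of size $fN$ with $0<f\le1/2$, and that $d=1$. A rule with unlimited memory, knowing neither $N$ nor $f$, achieves consensus time at most $(1-f/2)N+O(1)$.*

*Proof.* Each cell stores its input and sets its vote channel to $+3$. Negative readings then reveal the two language boundaries. From then on, cells exchange everything they know, encoded as one integer repeated on all hidden channels.

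On the unrolled ring, the boundaries lie at $N\mathbb Z$ and $fN+N\mathbb Z$. Once a cell sees three consecutive boundaries, it votes for the majority between the first and third. That stretch is exactly one copy of the ring.

A cell at $x\in[0,fN]$ sees such a triple within distance
$$\min(x+N-fN,\;N-x)\le(1-f/2)N.$$
For $x\in[fN,N]$, we may assume by reflection that $x\le(1+f)N/2$. The triple $0,fN,N$ then lies within distance
$$\max(x,\;N-x)\le\max\{(1+f)/2,\;1-f\}\,N\le(1-f/2)N.\qquad∎$$

Compared with the lower bound in Theorem 3, heterogeneity saves a number of steps proportional to $N$.

### 4.4 Generalisation to every dimension

We prove Theorem 1(1) by averaging along one axis at a time. Three obstacles arise. A stage cannot know that it has finished. The average of a row does not fit in a cell. Finally, there may be no distinguished row at which to start adding. The next lemma removes the first obstacle, using Nakamura's clocks modulo three [17] together with restarts.

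**Lemma 5.** *Suppose that automaton $A$ computes a labelling $y$ from $x$ in time $t_A$, and automaton $B$ computes $z$ from $y$ in time $t_B$. Then an automaton depending only on $A$ and $B$ computes $z$ from $x$ in time $t_A+t_B+O(D)$.*

*Proof.* Each cell runs $A$. It also stores a copy of its $A$-output, an *epoch*, a *clock*, and its current and previous $B$-states. Epochs and clocks start at zero. There are two moves.

- A cell *restarts* if no neighbour has a lower epoch, and either its copy is out of date or some neighbour has a higher epoch. It increments its epoch, refreshes the copy, sets its clock to zero and initialises $B$ from the copy.
- Otherwise, it *ticks* if all neighbours share its epoch and none has a lower clock. It performs one step of $B$, using the neighbours' states at its own clock value, and increments its clock.

Adjacent epochs differ by at most one. Adjacent clocks within an epoch also differ by at most one, since a cell cannot tick until its neighbours have entered its epoch. Both counters can thus be stored modulo three.

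Suppose that a cell $i$ has epoch at least $E$ at time $t$. We claim that a cell at distance $r$ from $i$ has epoch at least $E-D+j$ by time $t+r+2j$, for $0\le j\le D$. This is clear if $r=0$ or $j=0$. Otherwise, use induction. One step earlier, the cell and all its neighbours have reached $E-D+j-1$, and a neighbour nearer to $i$ has reached $E-D+j$. The cell therefore restarts if it is still behind. In particular, all cells reach $E$ by time $t+3D$.

Now let $E$ be the largest epoch at time $t_A$. Any cell entering epoch $E+1$ takes a correct copy, so no cell ever enters $E+2$. At time $t_A+3D$ all epochs are at least $E$. Either they all equal $E$ and all copies are correct, or some cell is in $E+1$ one step later, and all are there after $3D$ more steps.

In both cases the final epoch simulates $B$ exactly on $y$. Once all cells have entered it, the least clock increases at every step. ∎

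For the second obstacle, we let a slice store its average collectively. A *$k$-slice* is obtained by fixing all but the first $k$ coordinates.

A *description* of level $0$ is a word $[a/b]$, where $a/b\in[0,1]$ is a reduced fraction written in binary. A description of level $k+1$ is either such a word or a list $[\delta_1\cdots\delta_q]$ of level-$k$ descriptions. The *value* of a list is the mean of the values of its entries. The denominator of that mean divides $q$ times the product of the entries' denominators. At any fixed level, values therefore have bit length linear in the description, and can be computed in linear space and polynomial time.

A *level-$k$ layout* is a labelling of the cells from a fixed finite alphabet, together with a fixed automaton $S_k$ that communicates only within $k$-slices. It must satisfy three conditions on each $k$-slice $Z$.

- **(L1)** $Z$ has a level-$k$ description $\delta(Z)$ of length at most $P$, whose value is the input density on $Z$.
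- **(L2)** Started from the labels, $S_k$ operates a shared one-head tape, with the head initially on the first square. Each square holds a letter of $\delta(Z)$ and an initially blank scratch symbol. A *command* may rewrite the scratch symbol and move the head by at most one square. Its *answer* gives the content of the square reached, and whether that square is first or last. If all cells of $Z$ issue the same command simultaneously, with none pending, they all receive the answer simultaneously.
- **(L3)** The delay of an answer is at most $P$. It depends only on $\delta(Z)$ and on the sequence of commands.

The input itself is a level-$0$ layout, since one cell can hold $[0/1]$ or $[1/1]$.

Suppose that a level-$k$ layout is given. A $(k+1)$-slice is a ring of $L=L_{k+1}$ slices of dimension $k$, which we call *nodes*. Let every line along axis $k+1$ run the same one-dimensional program. The program starts from states that are constant on each node, and it consults the layout only through a fixed number of copies of $S_k$.

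By (L2) and induction on time, all cells of a node remain in the same program state. We may therefore program the ring as if each node were one finite-state cell with private tapes. A tape access costs up to $P$ steps, but signals still pass from node to node at full speed.

### 4.5 An interval can summarise itself quickly

**Lemma 6.** *In $O(q+P)$ steps, a marked interval of $q\le L$ nodes can determine a description of its input density, called its summary. The summary depends only on the nodes' descriptions $\delta_1,\dots,\delta_q$, has length at most $P$, and is either*

- *a fraction of length at most $q$, or*
- *the list $[\delta_1\cdots\delta_q]$, in which case $q\le P$.*

*Two adjacent intervals of length $q$ can compare their summaries lexicographically in $O(q+P)$ steps.*

*Proof.* Put $w=\lceil q^{1/3}\rceil$ and cut the interval into groups of between $w$ and $2w-1$ nodes. Each group runs a fixed sequential program on tapes of $w$ squares.

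First, the groups work in parallel. Each visits its nodes in turn, rewinds and reads their descriptions, and adds their values in lowest terms. Next, a running total passes from left to right, and each group adds its own sum. The last group divides by $q$ and writes the reduced fraction. A group that runs out of space passes on an overflow flag instead. If the flag reaches the end, the summary is defined to be the list.

Every partial sum is an integer at most $N$ divided by the number of cells in a node. Without the space limit, the program would therefore use at most $P$ squares, and at most $P$ steps per evaluation or addition. Overflow thus implies $w\le P$, and hence $q\le P$ after enlarging $P$. Without overflow, the result has length at most $w\le q$, and also $O(\log N)$. Whether overflow occurs depends only on $\delta_1,\dots,\delta_q$.

Fetching one letter costs $O(w+P)$, so the parallel phase takes at most $w^2P$ steps. The running total takes $(q/w)\cdot O(w+P)$ steps. Altogether this is $O(q+q^{2/3}P)$. Since $q^{2/3}P\le q+P^3$, the claimed bound follows.

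To compare summaries, move any fraction to the common endpoint in $O(q)$ steps. A list is read directly from its nodes, one letter at a time. This takes at most $P$ steps in all, because $q\le P$ in that case. ∎

### 4.6 Unequal intervals merge in linear time

To overcome the third obstacle, we divide the ring into intervals that all have the same density. The *key* of an interval is the pair (length, summary). Keys are ordered first by length and then lexicographically by summary. A set of *markers* divides the ring into *blocks*, each running from one marker up to, but excluding, the next.

**Lemma 7.** *The ring of nodes can compute, in time $O(L+P)$, a nonempty set of markers whose blocks all have the same key.*

*Proof.* We work on the periodic unrolling of the ring. Initially every node is a marker. Markers can be deleted but are never created.

**The rule.** A marker $m$ repeats the following round.

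1. *Measure.* Send a signal right at speed $1$. It leaves a pebble at the first marker it finds, say $m+b$, and turns back. We call $b$ the *radius* of the round. At the start of the round, also send a signal left at speed $1/3$, which halts if it finds a marker. Unless it halts earlier, both signals arrive at $m-b$ after $3b$ steps. The fast signal collects the slow one and reports back to $m$. The report is *shorter*, *equal* or *longer*, according as the slow signal found a marker at distance less than $b$, at distance $b$, or not at all.
2. *Decide.* The round succeeds if the report is *longer*. If it is *equal*, and $m$ has not yet made a comparison at this radius, compare the summaries of $[m-b,m)$ and $[m,m+b)$. Record the comparison by a flag at $m+b$. The round then succeeds if the left summary is larger. In all other cases it fails.
3. *Lock.* Go to the pebble and remove it. If the round succeeded and $m+b$ is still a marker, lock that marker, erase all other work of $m$, and stop making rounds. Otherwise return and begin another round.

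A marker that has stopped is deleted as soon as it is not itself locked. An arriving lock takes priority over deletion. Deletion sends a signal right at speed $1$, which unlocks the next marker. Any later attempt to lock that marker travels behind this signal, so one bit suffices for a lock.

The work of $m$ stays between its two neighbouring markers, endpoints included. This region only grows while $m$ exists. Three tracks per node therefore suffice: one for the nearest marker on each side and one for the node itself. Each track has its own copy of $S_k$. A comparison sets its own end marks, so deletions do not disturb it.

By Lemma 6, there are a constant $c\ge2$ and a bound $\Lambda\le P$ such that a round of radius $b$ takes at most $cb$ steps without a comparison, and at most $cb+\Lambda$ with one.

**Some marker survives.** Call a marker a *descent* if its left block has a larger key than its right block. A marker that has placed a lock remains a descent until it is deleted, because its right block is fixed and its left block can only lengthen. The marker it has locked outlives it. Thus markers never die out, and each deletion joins a block of some length $a$ to a following block of length $b\le a$.

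**The final keys are equal.** Consider the ring after the last deletion and its unlocking signal, and suppose that the keys differ. A cyclic sequence cannot descend everywhere, so some descent $m$ has a left neighbour that is not a descent. Hence $m$ stays unlocked.

If the left block of $m$ is longer, any new round succeeds. If the lengths are equal, its first comparison at that radius succeeds, whenever that comparison is made. Its right neighbour is never deleted, so $m$ places its lock. Then $m$ is deleted, a contradiction.

**Time.** Call a block *settled* when the unlocking signal from the deletion that created it reaches the marker at its right end. Initial blocks are settled at time zero. We prove by induction on $s$ that every block of length $s$ that ever occurs is settled by time
$$F(s)=4cs+2\Lambda\log_2s.$$

Suppose that deleting $m$ joins blocks of lengths $a\ge b$. By induction, both are settled by $F(a)$. Every round of $m$ has radius at most $b$.

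First consider any comparison made by $m$, at a radius $b'\le b$. Each of the two compared intervals was at some time a block, so by induction both were formed by $F(b')$. The markers $m\pm b'$ survive until the comparing round sees them. Any earlier round starting at or after $F(b')$ would therefore already have made this comparison. So the comparing round is at the latest the first round to start at or after $F(b')$. Allowing for one round already in progress, every round of $m$ that contains a comparison ends by
$$F(b)+2cb+2\Lambda.\tag{1}$$

If the last round of $m$ contains a comparison, (1) bounds its end. Otherwise it reports *longer*, and $a>b$. In that case, any round starting at or after $F(a)$ places the lock. The preceding round, if there is one, thus starts before $F(a)$. It ends by $F(a)+cb$ if it has no comparison, and by (1) if it has one. In all cases, the last round ends by
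$$\max\{F(a)+2cb,\ F(b)+3cb+2\Lambda\}.$$

Once its left block of length $a$ is settled, $m$ is unlocked. It cannot be locked again, since its left neighbour would then be deleted before it. Deleting $m$ and delivering the unlocking signal take at most $b+1\le cb$ further steps. The joined block is therefore settled by
$$\max\{F(a)+3cb,\ F(b)+4cb+2\Lambda\}\le F(a+b).$$
Here we used $F(a+b)\ge F(a)+4cb$ and $F(a+b)\ge F(2b)=F(b)+4cb+2\Lambda$.

No block is longer than $L$, so all deletions are over by $F(L)=O(L+P)$. ∎

### 4.7 From one dimension to the next

**Lemma 8.** *From a level-$k$ layout, with $k<n$, an automaton computes a level-$(k+1)$ layout in time $O(D)$.*

*Proof.* Apply Lemma 7 in every $(k+1)$-slice $Z$. Its blocks then have a common length $q$ and a common summary, which we take as $\delta(Z)$. This gives (L1).

In a second stage, joined to the first by Lemma 5, each block recomputes its summary and marks out *segments* that will hold the tape.

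- If the summary is a fraction of length $h\le q$, cover the block with segments of exactly $h$ nodes. Use $\lfloor q/h\rfloor$ consecutive segments and one more, on a second track, aligned with the right end. Write a copy of the summary in each segment, one letter per node.
- If the summary is a list, the whole block is one segment. Each node holds its own entry through a copy of $S_k$, and the end nodes also hold the outer brackets.

This takes $O(q+P)$ steps. In both cases a segment has at most $P$ nodes.

We now define $S_{k+1}$. In each segment, a token marks the node whose piece of tape contains the head. That node executes the command, or passes the token to a neighbour if the head leaves its piece. Pieces to the left of the token have their heads on their last square, and pieces to its right on their first, so the neighbour's head is already in place. The answer travels to the left end of the segment, which announces it by a firing squad.

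The delay is at most $P$. The word $\delta(Z)$ determines which case applies, the length of a segment, and the piece held by each of its nodes. By (L3) at level $k$, the delay therefore depends only on $\delta(Z)$ and the commands. In particular, all segments of $Z$ give the same answer at the same step. They cover $Z$, so (L2) and (L3) hold. ∎

*Proof of Theorem 1.* Apply Lemma 8 for $k=0,\dots,n-1$. The entire torus then shares one tape, which holds a description of the input density of length at most $P$.

Fix a one-tape Turing machine that decides, in linear space and polynomial time, whether a level-$n$ description has value greater than $1/2$. With a large enough scratch alphabet, chosen in advance, it stays within the squares of its input. Every cell runs the finite control of this machine on the shared tape and votes according to the result. By (L2) and (L3), the cells remain in step and finish within $P$ steps.

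We have used $n+1$ stages, each taking $O(D)$ steps. Lemma 5 combines them into one automaton, which proves part 1. Parts 2 and 3 follow from Lemma 2, and part 4 was proved above. ∎

## 5 Discussion

The slowdown measured in [1] is a property of the trained rules. The communication model does not force it: on rings and grids alike, one rule is exact and diameter-optimal at every linguistic distance. On the ring, such a rule lies inside the architecture that was trained and finishes within the $N$-step training rollout. Proposition 4 adds that a language boundary can be useful, because it gives anonymous cells a landmark.

The guarantees have limits. In two or more dimensions, the number of states, the network width and the time constant are independent of size but large. We do not claim that 64 hidden units suffice there, or that the rule outruns a trained network on a small grid. The votes stabilise while the hidden channels remain active. Updates are synchronous and free of noise.

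Our proofs also do not show that gradient descent finds these rules. They do suggest a testable explanation for the robustness observed after multilingual training: the learned messages may concentrate near the subspace fixed by $M$.

## References

[1] N. Singh. Communication heterogeneity and collective consensus in neural cellular automata. arXiv:2606.21202, 2026.

[2] M. Land and R. K. Belew. No perfect two-state cellular automata for density classification exists. *Phys. Rev. Lett.* 74, 1995.

[3] M. S. Capcarrere, M. Sipper and M. Tomassini. Two-state, r = 1 cellular automaton that classifies density. *Phys. Rev. Lett.* 77, 1996.

[4] H. Fukś. Solution of the density classification problem with two cellular automata rules. *Phys. Rev. E* 55, 1997.

[5] J. Kari and B. Le Gloannec. Modified traffic cellular automaton for the density classification task. *Fundamenta Informaticae* 116, 2012.

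[6] J. M. Hendrickx, A. Olshevsky and J. N. Tsitsiklis. Distributed anonymous discrete function computation. *IEEE Trans. Automatic Control* 56, 2011. arXiv:1004.2102.

[7] P. Perrotin, P. P. Balbi and E. Ruivo. A sequential solution to the density classification task using an intermediate alphabet. arXiv:2409.06536, 2024.

[8] P. P. Balbi, K. Perrot, M. Rolland and E. Ruivo. Non-trivial automata networks do exist that solve the global majority problem with the local majority rule. arXiv:2603.19472, 2026.

[9] N. Bacquey. Complexity classes on spatially periodic cellular automata. *STACS*, 2014.

[10] N. Bacquey. Leader election on two-dimensional periodic cellular automata. *Theoretical Computer Science*, 2017.

[11] A. Mordvintsev, E. Randazzo, E. Niklasson and M. Levin. Growing neural cellular automata. *Distill*, 2020.

[12] E. Randazzo, A. Mordvintsev, E. Niklasson, M. Levin and S. Greydanus. Self-classifying MNIST digits. *Distill*, 2020.

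[13] S. D. Bartlett, T. Rudolph and R. W. Spekkens. Classical and quantum communication without a shared reference frame. *Phys. Rev. Lett.* 91, 2003.

[14] H. Attiya, M. Snir and M. K. Warmuth. Computing on an anonymous ring. *J. ACM* 35, 1988.

[15] M. Kutrib. Cellular automata – a computational point of view. In *New Developments in Formal Languages and Applications*, Springer, 2008.

[16] A. Waksman. An optimum solution to the firing squad synchronization problem. *Information and Control* 9, 1966.

[17] K. Nakamura. Asynchronous cellular automata and their computational ability. *Systems, Computers, Controls* 5, 1974.
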